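# Optimal oracle complexity of nonconvex composite optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Deng, Hu and Cui find an ε-KKT point of $f(x)+h(A(x))$ with $O(\varepsilon^{-5/2})$ first-order calls and $O(\varepsilon^{-5/2})$ proximal calls. They ask whether this is optimal. We reduce the first-order calls to $O(\varepsilon^{-2})$, keeping a constant penalty and $O(\varepsilon^{-5/2})$ proximal calls. We then prove that both counts are optimal among randomized algorithms, including their dependence on the problem constants. Finally, for nonlinear equality constraints satisfying a Polyak–Łojasiewicz condition, we give a single-loop constant-penalty method with $O(\varepsilon^{-2})$ iterations.

## 1. Setting and results

We minimize $F(x)=f(x)+h(A(x))$ over $\mathbb R^n$. For $L,G,M,\Delta>0$, the class $\mathcal P(L,G,M,\Delta)$ consists of the instances, in all dimensions, such that:

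- $\nabla f$ is $L_f$-Lipschitz;
- the Jacobian $J$ of $A$ is $L_A$-Lipschitz and $\|J(x)\|\le G$;
- $h$ is convex and $M$-Lipschitz;
- $L_f+ML_A\le L$ and $F(0)-\inf F\le\Delta$.

We use the oracles of [1]. A *first-order call* returns $(f(x),\nabla f(x),A(x),J(x))$. A *proximal call* returns $\operatorname{prox}_{th}(\xi)$ for any $\xi$ and $t>0$.

Write $g(x,q)=\nabla f(x)+J(x)^\top q$. A triple $(x,y,q)$ is **$(\varepsilon,\delta)$-KKT** if
$$q\in\partial h(y),\qquad \|g(x,q)\|\le\varepsilon,\qquad \|A(x)-y\|\le\delta .$$
The ε-KKT points of [1] are the case $\delta=\varepsilon$.

### Previous results

**Upper bounds.** The main theorem of [1] uses $O(\varepsilon^{-5/2})$ calls to each oracle and also assumes $\|\nabla f\|\le G_f$. Minimax methods attain the same exponent [3–6]. For Moreau-envelope stationarity, Drusvyatskiy and Paquette [2] use $O(\varepsilon^{-2})$ prox-linear subproblems and $\tilde O(\varepsilon^{-3})$ basic operations.

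**Lower bounds.** The best lower bound for this class was $\Omega(\varepsilon^{-2})$ [7,8], and [1] leaves the gap open. For smooth nonconvex–concave minimax problems, $\Omega(\varepsilon^{-5/2})$ is known for game stationarity against deterministic [4] and zero-respecting [5] methods. Those bounds concern a gradient oracle. They do not cover an oracle that reveals full Jacobians and exact proximal points.

**Equality constraints.** Alacaoglu and Wright [9] asked whether an augmented Lagrangian method with constant penalty and large dual steps can attain $O(\varepsilon^{-3})$. This is the second open problem in [1]. Under a Polyak–Łojasiewicz (PL) condition on the constraints, first-order penalty methods attain $\tilde O(\varepsilon^{-3})$ [10]. Zuo et al. [11] need $O(\varepsilon^{-2})$ smoothed prox-linear subproblems, each solved by an inner method. The constant-penalty $O(\varepsilon^{-2})$ bounds of [12,13] assume linear independence conditions, and they solve a linear system or a subproblem at each iteration.

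### New results

Throughout, assume $\delta\ge\varepsilon^2/(LM)$ and put
$$E=\min\{\Delta,M\delta\},\qquad \mathcal K=\frac{L\Delta}{\varepsilon^2},\qquad \mathcal N=\frac{GM}{\sqrt{LE}} .$$

**Theorem 1 (upper bound).** On $\mathcal P(L,G,M,\Delta)$, the deterministic constant-penalty method of Section 2 returns an $(\varepsilon,\delta)$-KKT triple using $O(1+\mathcal K)$ first-order calls and
$$O\Big(\big(1+\mathcal K+\log_+\tfrac{G\varepsilon}{L\delta}\big)(1+\mathcal N)\Big)$$
proximal calls and matrix–vector products. The implied constants are absolute.

**Theorem 2 (lower bound).** There is an absolute constant $c>0$ such that the following holds whenever $c\mathcal K\ge1$ and $c\mathcal N\ge1$. Suppose a randomized algorithm makes at most $Q_1$ first-order calls and $Q_h$ proximal calls, with $Q_1,Q_h$ finite and independent of the dimension. Suppose that on each instance of $\mathcal P(L,G,M,\Delta)$, with probability at least $1/2$, its output is within $\varepsilon/L$ of the $x$-component of an $(\varepsilon,\delta)$-KKT triple. Then
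$$Q_1\ge\lfloor c\mathcal K\rfloor\qquad\text{and}\qquad Q_h\ge\lfloor c\mathcal K\rfloor\lfloor c\mathcal N\rfloor .$$
This holds even on the subclass where $A(x)=\frac G{\sqrt2}(x,x)$, $\|\nabla f\|\le\sqrt{L\Delta}$, and $h$ is a multiple of the distance to a compact convex set.

**Corollary 3.** For all sufficiently small ε, the optimal numbers of calls are as follows. In each row, one algorithm attains both.

| Goal | First-order calls | Proximal calls |
|---|---|---|
| ε-KKT point | $\Theta(L\Delta\,\varepsilon^{-2})$ | $\Theta(G\sqrt{LM}\,\Delta\,\varepsilon^{-5/2})$ |
| Gradient of the Moreau envelope $F_{1/(2L)}$ at most ε | $\Theta(L\Delta\,\varepsilon^{-2})$ | $\Theta(LGM\Delta\,\varepsilon^{-3})$ |

Moreover, the $\Omega(\varepsilon^{-5/2})$ game-stationarity bound of [4,5] holds for all randomized algorithms.

The exponents in the first row are also optimal on every class of [1] with $L_f,G_f,G,M>0$. To see this, apply Theorem 2 with $L=L_f$ and gap $\min\{\Delta,G_f^2/L_f\}$. This settles the first open problem of [1].

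**Theorem 4 (equality constraints).** Let $f$ and $A$ be smooth as above, with $\|J\|\le G$, $\|\nabla f\|\le G_f$ and $\inf f>-\infty$. Suppose that for some $\nu>0$ and $b\in(0,\infty]$,
$$\|J(x)^\top A(x)\|\ge\nu\|A(x)\|\quad\text{whenever }\|A(x)\|\le b. \tag{PL}$$
Let $\|A(z_0)\|\le b/2$ and $q_0=0$. Let $\Pi_M$ denote projection onto the ball of radius $M$ about $0$. There are constants $M,\rho,\tau>0$, independent of $\varepsilon\in(0,1]$ and of the dimensions, such that
$$\begin{aligned}
\lambda_k&=q_k-G^{-2}J(z_k)\,g(z_k,q_k),\\
q_{k+1}&=\Pi_M\big(\lambda_k+\rho A(z_k)\big),\\
z_{k+1}&=z_k-\tau\, g(z_k,q_{k+1})
\end{aligned}$$
reaches $\max\{\|g(z_k,q_{k+1})\|,\|A(z_k)\|\}\le\varepsilon$ within $O(\varepsilon^{-2})$ iterations.

Each iteration makes one first-order call. It takes one gradient step on the least-squares multiplier problem, one safeguarded multiplier step with the full step size $\rho$, and one gradient step on the augmented Lagrangian. Condition (PL) allows rank-deficient Jacobians. Theorem 4 thus answers the question of [9] under (PL), with exponent 2 in place of 3.

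Two qualifications apply. The method of Theorem 1 runs epochs of fixed length, so it is not single-loop in the strict sense. Condition (PL) is imposed on a sublevel set, whereas [9] imposes it along the iterates.

Notation introduced below is local to each section.

## 2. Proof of Theorem 1

We apply dual acceleration to a prox-linear model, as in [2], with the dual regularization used in [1]. As in [4], each subproblem's error is reduced only by a constant factor.

### The method

Set
$$\rho=\frac{2L}{G^2},\qquad \mu=\frac{E}{2M^2},\qquad m=\lceil16\mathcal N\rceil,$$
so that $\rho\mu m^2\ge256$. A **step** at center $z$ from $\bar q$ computes
$$\begin{aligned}
x&=z-\tfrac1{2L}g(z,\bar q),& a&=A(z)+J(z)(x-z),\\
y&=\operatorname{prox}_{(\mu+1/\rho)h}(a+\bar q/\rho),\quad& q&=\frac{\bar q+\rho(a-y)}{1+\rho\mu}.
\end{aligned}$$
It uses first-order information only at $z$, and it satisfies
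$$q\in\partial h(y),\qquad a-y=\mu q+(q-\bar q)/\rho. \tag{1}$$

An **epoch** from $q^0$ consists of $m$ steps with FISTA extrapolation. Set $\bar q^1=q^0$ and $t_1=1$. Obtain $q^j$ by a step from $\bar q^j$, and put
$$t_{j+1}=\tfrac12\Big(1+\sqrt{1+4t_j^2}\Big),\qquad \bar q^{j+1}=q^j+\tfrac{t_j-1}{t_{j+1}}(q^j-q^{j-1}).$$
The epoch returns $q^m$.

Start from $z_0=0$ and $q_{-1}=0$. For $k=0,1,\dots$:

1. Make a first-order call at $z_k$. Obtain $q_k$ by one epoch at $z_k$ from $q_{k-1}$. Put $g_k=g(z_k,q_k)$.
2. If $\|g_k\|^2+L\mu\|q_k-q_{k-1}\|^2>\varepsilon^2/9$, set $z_{k+1}=z_k-g_k/(2L)$ and continue.
3. Otherwise run $j_*=\lceil\max\{0,\log_8\frac{G\varepsilon}{L\delta}\}\rceil$ more epochs at $z_k$, followed by one step. Return that step's $(x,y,q)$.

### The dual model

Let
$$\Lambda(x,q)=f(x)+\langle q,A(x)\rangle-h^*(q)-\tfrac\mu2\|q\|^2,\qquad F_\mu(x)=\max_q\Lambda(x,q).$$
Every $q\in\operatorname{dom}h^*$ has $\|q\|\le M$. Hence $g(\cdot,q)$ is $L$-Lipschitz for such $q$, and $F-\mu M^2/2\le F_\mu\le F$. Define
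$$\ell_z(x,q)=\Lambda(z,q)+\langle g(z,q),x-z\rangle+L\|x-z\|^2,$$
$$d_z(q)=\min_x\ell_z(x,q)=\Lambda(z,q)-\tfrac1{4L}\|g(z,q)\|^2 .$$

Let $(x^*,q^*)$ be the saddle point of $\ell_z$, so that $x^*=z-g(z,q^*)/(2L)$. Put $p(z)=d_z(q^*)$ and $e_z(q)=p(z)-d_z(q)$.

On $\operatorname{dom}h^*$, the difference $\ell_z(x,q)-\Lambda(x,q)$ lies between $\frac L2\|x-z\|^2$ and $\frac{3L}2\|x-z\|^2$. Therefore, for all $x$,
$$F_\mu(x^*)+\tfrac L2\|x^*-z\|^2\le p(z)\le F_\mu(x)+\tfrac{3L}2\|x-z\|^2 . \tag{2}$$
The two quadratic terms of $d_z$ give
$$e_z(q)\ge\tfrac\mu2\|q-q^*\|^2+\tfrac1{4L}\|g(z,q)-g(z,q^*)\|^2 . \tag{3}$$

The function $-d_z$ is the sum of $h^*+\frac\mu2\|\cdot\|^2$ and a convex quadratic with $(1/\rho)$-Lipschitz gradient. By (1), a step is a proximal gradient step of size $\rho$ for this sum. We use two standard facts [14, Lemma 10.4 and Theorem 10.34]:

- One step decreases the objective by at least $\|q-\bar q\|^2/(2\rho)$.
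- After $m$ FISTA steps from any $q^0$, the error is at most $2\|q^0-q^*\|^2/(\rho(m+1)^2)$.

Thus an epoch satisfies
$$e_z(q^m)\le\tfrac\mu{128}\|q^0-q^*\|^2\le\tfrac1{64}e_z(q^0). \tag{4}$$

**Lemma 5.** Let $q\in\operatorname{dom}h^*$, $g=g(z,q)$, $e=e_z(q)$ and $z^+=z-g/(2L)$. Then
$$p(z^+)\le p(z)-\frac{\|g\|^2}{16L}+2e,\qquad e_{z^+}(q)\le3e+\frac{\|g\|^2}L .$$

*Proof.* By (3), $L\|z^+-x^*\|^2\le e$. Apply the upper bound in (2) at $z^+$ with $x=x^*$, and then the lower bound at $z$:
$$\begin{aligned}
p(z^+)&\le p(z)-\tfrac L2\|x^*-z\|^2+\tfrac{3L}2\|x^*-z^+\|^2\\
&\le p(z)-\tfrac L4\|z^+-z\|^2+2L\|x^*-z^+\|^2 .
\end{aligned}$$
This gives the first claim.

Smoothness gives $\Lambda(z^+,q)\ge\Lambda(z,q)-\frac5{8L}\|g\|^2$ and $\|g(z^+,q)\|\le\frac32\|g\|$. So $d_{z^+}(q)\ge d_z(q)-\frac{15}{16L}\|g\|^2$. Subtracting this from the first claim gives the second. ∎

### Number of epochs

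Put $e_k=e_{z_k}(q_k)$, $S_k=3e_k+\|g_k\|^2/L$ and $V_k=p(z_k)+3e_k$. Lemma 5 and (4) give $e_{k+1}\le S_k/64$. Hence
$$V_{k+1}-V_k\le-\frac{\|g_k\|^2}{16L}-e_k+\frac3{64}S_k\le-\frac{S_k}{64}.$$
By (2) and (4), $V_0\le F(0)+3\mu M^2/128$ and $V_k\ge\inf F-\mu M^2/2$. Therefore
$$\sum_kS_k\le64(\Delta+\mu M^2)\le96\Delta .$$

For $k\ge1$, (3) and Lemma 5 give
$$\mu\|q_k-q_{k-1}\|^2\le4e_k+4e_{z_k}(q_{k-1})\le5S_{k-1}.$$
The quantities tested in item 2 for $k\ge1$ therefore sum to at most $576L\Delta$. So item 3 is reached after $O(1+\mathcal K)$ first-order calls. Each epoch makes $m$ proximal calls, which gives the stated counts.

### The output is KKT

Let $z=z_k$ be the last center. By (3) and (4), $\|q_k-q^*\|\le\frac18\|q_{k-1}-q^*\|$. Thus $\|q_{k-1}-q^*\|\le\frac87\|q_k-q_{k-1}\|$. Now (4) and the test give $\sqrt{Le_k}\le\varepsilon/29$.

In the final step, $e_z(q)\le e_z(\bar q)\le64^{-j_*}e_k$. By (3), both $\|g(z,\bar q)\|$ and $\|g(z,q)\|$ are at most $\|g_k\|+4\sqrt{Le_k}\le\varepsilon/2$. Hence $\|x-z\|\le\varepsilon/(4L)$ and $\|g(x,q)\|\le\varepsilon$.

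Finally, (1) and the one-step decrease give
$$\|A(x)-y\|\le\frac{L}{2M}\|x-z\|^2+\mu M+\sqrt{2e_z(\bar q)/\rho}\le\frac\delta{32}+\frac\delta2+\frac\delta{29}<\delta .\qquad∎$$

## 3. Proof of Theorem 2

The instance has $T$ stages. Stage $t$ has an input $u_t$ and an output $v_t$, joined by a path of $N$ links hidden in $h$. Discovering an input costs one first-order call, and discovering a link costs one proximal call.

The main difficulty is that the feasibility tolerance lets $u_t-v_t$ be large. The nonconvex function must have no premature stationary point under any such offset.

We use random rotations as in [7], and the odd/even splitting with dead zones of [15]. Paths of linear links appear in [8,16]. A step showing that the dual norm bound is inactive also appears in [5].

Fix integers $T,N\ge1$ and a tolerance $\delta_0>0$. Set
$$B=\min\{2\sqrt T,\;2+2N\delta_0\},\qquad D=8NB,\qquad C_0=B+31T+2D\delta_0,\qquad R=24C_0 .$$

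### 3.1 A nonconvex chain that tolerates offsets

Fix smooth functions $\alpha,\beta,\Gamma$ on $\mathbb R$ such that:

- $\alpha=0$ on $(-\infty,1]$, $\alpha=3$ on $[2,\infty)$, and $0\le\alpha'\le4$;
- $\beta=0$ on $(-\infty,2]$, $\beta(v)=v+2$ on $[7,\infty)$, and $0\le\beta'\le2$;
- $\Gamma=0$ on $(-\infty,1]$, $\Gamma$ is constant on $[8,\infty)$, $0\le\Gamma'\le2$, and $\Gamma'=2$ on $[2,7]$.

For $s\in\mathbb R^T$, let
$$H(s)=\max\big\{\langle p,s\rangle-\tfrac12\|p\|^2:\ p\in[0,1]^T,\ \|p\|\le B\big\}.$$
The function $H$ is nonnegative and depends only on the positive part $s_+$. Its gradient $p$ is the projection of $s$ onto the feasible set, so it is 1-Lipschitz. Explicitly,
$$p_t=\min\{1,\vartheta(s_t)_+\}\quad\text{for some }\vartheta\in(0,1],\qquad\text{with }\vartheta=1\text{ if }\|p\|<B. \tag{5}$$

For $u,v\in\mathbb R^T$, with the convention $\alpha(v_0)=3$, define
$$s_t=u_t-1+\alpha(v_{t-1})-\beta(v_t),\qquad \tilde s_t=-u_t-1,$$
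$$\phi(u,v)=H(\tilde s)-H(s)-\sum_t\Gamma(v_t).$$
Write $w=u-v$, $p=\nabla H(s)$, $\tilde p=\nabla H(\tilde s)$ and $p_{T+1}=0$. Then $-\partial_{u_t}\phi=p_t+\tilde p_t$, and
$$\omega_t:=-(\partial_{u_t}+\partial_{v_t})\phi=\tilde p_t+(1-\beta'(v_t))p_t+\alpha'(v_t)p_{t+1}+\Gamma'(v_t). \tag{6}$$

The vectors $p,\tilde p$ are $O(1)$-Lipschitz in $(u,v)$ and have entries in $[0,1]$. These formulas therefore show that $\nabla\phi$ is $O(1)$-Lipschitz and has norm $O(\sqrt T)$. We also have
$$-B\|w\|-23T\le\phi\le B\|u\|,\qquad \langle\nabla\phi,(u,v)\rangle\ge-B\|w\|-31T. \tag{7}$$
The bounds on $\phi$ follow from $s_t\le w_t+9$, $0\le\Gamma\le14$ and $(\tilde s_t)_+\le|u_t|$. The last bound follows from
$$\tilde p_tu_t\le0,\qquad u_t-\beta'(v_t)v_t\le w_t+7,\qquad \alpha'(v_t)v_t\le8,\qquad \Gamma'(v_t)v_t\le16 .$$

**Lemma 6.** If $\|\omega\|\le\frac12$ and $\|w\|\le1+2N\delta_0$, then $v_t>7$ for every $t$.

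*Proof.* If $v_t\in[2,7]$, then (6) gives $\omega_t\ge1$, which is impossible. If $v_t<2$, then $p_t+\tilde p_t\le\omega_t$. If $v_t>7$, then $s_t\le w_t$ and $\tilde s_t\le-w_t$, so $p_t,\tilde p_t\le|w_t|$ by (5). Hence
$$\|p\|,\|\tilde p\|\le\min\{\sqrt T,\ \|\omega\|+\|w\|\}<B .$$
So (5) holds with $\vartheta=1$ for both vectors.

Suppose $t$ is the first index with $v_t<2$. Then $\alpha(v_{t-1})=3$ and $\beta(v_t)=0$, so $s_t+\tilde s_t=1$. By (5), $\omega_t\ge p_t+\tilde p_t=1$, a contradiction. ∎

### 3.2 The composite instance

Take orthonormal vectors $e_{t,j}\in\mathbb R^n$ for $1\le t\le T$ and $0\le j\le N$. Put $u_t=\langle e_{t,0},x\rangle$ and $v_t=\langle e_{t,N},x\rangle$.

Let $\theta=N^{-1/2}$. Set $\tilde e_{t,j}=\theta e_{t,j}$ for $j\in\{0,N\}$, and $\tilde e_{t,j}=e_{t,j}$ otherwise. For $1\le j\le N$, define the links
$$a_{t,j}=\tilde e_{t,j-1}-\tilde e_{t,j},\qquad \hat a_{t,j}=\begin{cases}(a_{t,j},0)&j\text{ odd},\\(0,a_{t,j})&j\text{ even}.\end{cases}$$
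The vectors $\hat a_{t,j}\in\mathbb R^{2n}$ are mutually orthogonal and have norm at most $\sqrt2$.

Let $\eta=N^{-3/2}T^{-1/2}$ and
$$C=\{y\in\mathbb R^{2n}:\ \|y\|\le R,\ \ |\langle\hat a_{t,j},y\rangle|\le\eta\text{ for all }t,j\}.$$
Fix a smooth $\chi$ with $\chi=1$ on $(-\infty,2]$, $\chi=0$ on $[4,\infty)$, and $-1\le\chi'\le0$. The instance is
$$f(x)=\chi(\|x\|/R)\,\phi(u,v),\qquad Ax=(x,x),\qquad h(y)=D\operatorname{dist}(y,C).$$

**Smoothness.** On $\|x\|\le4R$, (7) gives $|\phi|\le7BR$. The cutoff has gradient $O(1/R)$ and Hessian $O(1/R^2)$. Since $B\le2\sqrt T\le R$, there is an absolute constant $\ell_0\ge1$ such that $\nabla f$ is $\ell_0$-Lipschitz and $\|\nabla f\|\le\ell_0\sqrt T$.

**Initial gap.** Telescoping gives $w_t=\sqrt N\sum_j\langle\hat a_{t,j},Ax\rangle$. By Cauchy–Schwarz and orthogonality,
$$\|w\|\le1+\sqrt2N\operatorname{dist}(Ax,C),\qquad\text{so}\qquad B\|w\|\le B+h(Ax). \tag{8}$$
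Together with (7), this gives $F\ge-B-23T\ge-25T$. Also $F(0)\le0$. So the gap is at most $25T$.

**Normals.** The origin satisfies all constraints of $C$ strictly. Hence the normals to $C$ at $\bar y$ are the vectors
$$\zeta\bar y+\sum\lambda_{t,j}\hat a_{t,j},\qquad \zeta\ge0,\quad \zeta(R-\|\bar y\|)=0,\quad \lambda_{t,j}\langle\hat a_{t,j},\bar y\rangle=\eta|\lambda_{t,j}|. \tag{9}$$

**Lemma 7.** Every $(\frac1{24},\delta_0)$-KKT triple $(x,y,q)$ has $\|x\|\le2R$ and $v_T>7$.

*Proof.* Let $\bar y=P_Cy$ be the projection of $y$ onto $C$. Since $q\in\partial h(y)$, the vector $q$ has the form (9), with $\|q\|\le D$ and $\langle q,y-\bar y\rangle=h(y)$. Moreover, $\|q\|=D$ if $y\notin C$.

*Step 1: the ball contributes little.* By (9), $\langle q,\bar y\rangle\ge\zeta R^2$. Take the inner product of $g(x,q)$ with $x$ and use $\|Ax-y\|\le\delta_0$:
$$\tfrac1{24}\|x\|\ge\langle\nabla f(x),x\rangle+h(Ax)+\zeta R^2-2D\delta_0 . \tag{10}$$

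Suppose $\|x\|>2R$. By (7) and the properties of $\chi$,
$$\langle\nabla f(x),x\rangle\ge-(\sqrt2+4)B\|x\|-31T.$$
Also $h(Ax)\ge D(\sqrt2\|x\|-R)\ge7B\|x\|$. Since $B\ge2$, the right side of (10) is at least $3\|x\|-C_0$. This is impossible.

So $\|x\|\le2R$, and the cutoff does not affect $\nabla f(x)$. Now (7), (8) and (10) give $R/12\ge\zeta R^2-C_0$. That is, $\zeta R\le1/8$.

*Step 2: the links transmit the gradient.* Let $r=\nabla f(x)+\sum\lambda_{t,j}a_{t,j}$. By Step 1, $\|r\|\le\frac1{24}+\frac{\sqrt2}8<\frac14$. Its coordinates along the $e_{t,j}$ are
$$r_{t,0}=\partial_{u_t}\phi+\theta\lambda_{t,1},\qquad r_{t,j}=\lambda_{t,j+1}-\lambda_{t,j}\ \ (0<j<N),\qquad r_{t,N}=\partial_{v_t}\phi-\theta\lambda_{t,N}.$$
Thus $-\omega_t=r_{t,0}+\theta\sum_{0<j<N}r_{t,j}+r_{t,N}$. Cauchy–Schwarz gives $\|\omega\|\le\sqrt3\,\|r\|<\frac12$.

*Step 3: the offset is bounded.* Write $r_t=(r_{t,j})_j$. Partial sums of the same identities give
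$$\theta|\lambda_{t,j}|\le p_t+\tilde p_t+\sqrt2\|r_t\| .$$
Hence $\|\lambda\|\le N(2B+\sqrt2/4)$, and $\|q\|\le\frac18+\sqrt2\|\lambda\|<D$. Therefore $y\in C$, so $\operatorname{dist}(Ax,C)\le\delta_0$. By (8), $\|w\|\le1+\sqrt2N\delta_0$. Lemma 6 now applies. ∎

### 3.3 What a call reveals

We strengthen the proximal oracle so that it returns $P_C\xi$. This determines $\operatorname{prox}_{th}(\xi)$ for every $t$, and the value of $h$ there.

List the $e_{t,j}$ lexicographically as $e_1,\dots,e_I$, where $I=T(N+1)$. Call the $T$ vectors $e_{t,0}$ *heads*. Let $f_k$ be $f$ with $e_i$ replaced by $0$ for all $i>k$. Let $C_k$ be $C$ without the link constraints that involve an index greater than $k$. Both depend only on $e_1,\dots,e_k$.

Put $\kappa=\min\{\eta/(8R),1/(2\sqrt I)\}$. Call $x\in\mathbb R^n$ **$k$-good** if
$$|\langle e_i,x\rangle|\le\kappa\|x^\perp\|\quad\text{for all }i>k,$$
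where $x^\perp$ is the component of $x$ orthogonal to $e_1,\dots,e_k$.

**Lemma 8.**

(a) Let $k'=k+1$ if $e_{k+1}$ exists and is a head, and $k'=k$ otherwise. If $x$ is $k$-good, then $f=f_{k'}$ near $x$.

(b) Let $k'=k+1$ if $e_{k+1}$ exists and is not a head, and $k'=k$ otherwise. If both halves of $\xi=(\xi^1,\xi^2)$ are $k$-good, then $P_C\xi=P_{C_{k'}}\xi$.

*Proof.* (a) If $\|x\|>4R$, both functions vanish near $x$. Otherwise, near $x$, all coordinates of index greater than $k$ lie in $(-1,1)$. The functions $\alpha,\beta,\Gamma$ vanish on this interval, so setting such a coordinate $v_t$ to zero changes nothing.

If $u_t$ has index greater than $k'$, then $t\ge2$, and both $v_{t-1}$ and $v_t$ have index greater than $k$. Hence $s_t=u_t-1<0$ and $\tilde s_t<0$. Since $H$ depends only on positive parts, setting $u_t$ to zero also changes nothing.

(b) Let $\bar y=P_C\xi$. By (9),
$$\xi=(1+\zeta)\bar y+\sum\lambda_{t,j}\hat a_{t,j}.$$
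By orthogonality, $\lambda_{t,j}\neq0$ implies $|\langle\hat a_{t,j},\xi\rangle|>(1+\zeta)\eta$.

Let $\Pi$ be the projection onto the orthogonal complement of all the $e_i$. For $l=1,2$, goodness and the last display give
$$\tfrac12\|(\xi^l)^\perp\|\le\sqrt{1-I\kappa^2}\,\|(\xi^l)^\perp\|\le\|\Pi\xi^l\|\le(1+\zeta)R .$$
So $|\langle e_i,\xi^l\rangle|\le(1+\zeta)\eta/4$ for $i>k$. Every link with both indices greater than $k$ therefore has multiplier zero.

A link joins consecutive indices, and the larger one is never a head. So all remaining links belong to $C_{k'}$. Hence $\bar y\in C_{k'}$ and $\xi-\bar y$ is normal to $C_{k'}$ at $\bar y$. ∎

**Lemma 9.** Suppose $Q_1<T$ or $Q_h<TN$. Then for some $n$ and some choice of the $e_i$, the algorithm's output is within distance 1 of the $x$-component of a $(\frac1{24},\delta_0)$-KKT triple with probability less than $1/2$.

*Proof.* Draw the orthonormal frame uniformly at random, and condition on the algorithm's random seed. Run a simulation with a counter $k$, initially $0$, enforcing the budgets $Q_1,Q_h$. At each call, update $k$ to $k'$ as in the relevant part of Lemma 8, and answer using $f_{k'}$ or $C_{k'}$.

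By induction, the event that the counter equals $k$ at a given time is determined by $e_1,\dots,e_k$. On that event, the next query or output is also determined by these vectors. Given them, each later $e_i$ is uniform on the unit sphere of their orthogonal complement. Thus, for each vector $x$ in that query or output,
$$\mathbb E\big[\langle e_i,x\rangle^2\mid e_1,\dots,e_k\big]=\|x^\perp\|^2/(n-k).$$
By Markov's inequality and a union bound, all queries and the output are good for the current counter, except with probability at most
$$\frac{(Q_1+2Q_h+1)\,I}{\kappa^2(n-I)}.$$
This is less than $1/2$ for large $n$.

On the good event, Lemma 8 shows that the true run equals the simulation. Reaching $k=I$ requires $T$ first-order calls and $TN$ proximal calls, so the final counter is less than $I$. The output therefore has norm greater than $4R$, or has $|v_T|\le\frac12$. By Lemma 7, it fails in both cases. Averaging over the seed and the frame gives the required fixed frame. ∎

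### 3.4 Scaling

Take $T=\lfloor c\mathcal K\rfloor$ and $N=\lfloor c\mathcal N\rfloor$ with $c\le1$. Set
$$\sigma=\frac{24\ell_0\varepsilon}L,\qquad \delta_0=\frac{\sqrt2\,\delta}{G\sigma}\le\frac{L\delta}{G\varepsilon},$$
$$\tilde f(x)=24\varepsilon\sigma f(x/\sigma),\qquad \tilde Ax=\tfrac G{\sqrt2}(x,x),\qquad \tilde h(y)=24\varepsilon\sigma\, h\Big(\frac{\sqrt2\,y}{G\sigma}\Big).$$
The $(\varepsilon,\delta)$-KKT triples of this instance correspond to the $(\frac1{24},\delta_0)$-KKT triples of the unscaled one. The distance $\varepsilon/L$ becomes at most 1.

The gradient $\nabla\tilde f$ is $L$-Lipschitz, with norm at most $24\ell_0\sqrt{cL\Delta}$. The initial gap is at most $14400\,\ell_0c\Delta$. The Lipschitz constant of $\tilde h$ is at most $272NB\varepsilon/G$, and we bound $NB$ in two cases:

- If $E=\Delta$, then $NB\le2c\mathcal N\sqrt{\mathcal K}=2cGM/\varepsilon$.
- If $E=M\delta$, then $\mathcal N\le GM/\varepsilon$ and $\mathcal N^2\delta_0\le GM/\varepsilon$. So $NB\le4cGM/\varepsilon$.

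For a small absolute constant $c$, the instance therefore lies in the stated subclass. Lemma 9 proves Theorem 2. ∎

## 4. Proof of Corollary 3

The first row follows from Theorems 1 and 2 with $\delta=\varepsilon$.

For the second row, take $\delta=\varepsilon^2/(LM)$. Let $\hat x$ minimize $F+L\|\cdot-x\|^2$, and let $d=\|\hat x-x\|$. The envelope gradient at $x$ is $2L(x-\hat x)$, and it equals $g(\hat x,q)$ for some $q\in\partial h(A(\hat x))$. If its norm is at most ε, then $x$ is within $\varepsilon/(2L)$ of an $(\varepsilon,0)$-KKT point. So Theorem 2 applies.

Conversely, let $(x,y,q)$ be $(\varepsilon,\delta)$-KKT. The subgradient inequality and smoothness give
$$F(x)-Ld^2\ge F(\hat x)\ge F(x)-2M\delta-\varepsilon d-\tfrac L2d^2 .$$
Thus $2Ld\le7\varepsilon$, and Theorem 1 with $\varepsilon/7$ in place of ε gives the upper bound.

For the minimax statement, take the hard instance with $G=L$ and $\delta=\varepsilon$. Let
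$$\mathcal D(x,\lambda)=f(x)+\min_y\Big\{h(y)+\langle\lambda,Ax-y\rangle+\tfrac1{2L}\|Ax-y\|^2\Big\},\qquad\|\lambda\|\le M .$$
This function is $O(L)$-smooth and concave in $\lambda$, with maximum $F(x)$ [1, Section 2.2]. Its partial gradients are $g(x,q)$ and $Ax-y=L(q-\lambda)$, where $y$ is the minimizer and $q\in\partial h(y)$.

If $\|\lambda\|=M$, then $\langle q-\lambda,\lambda\rangle\le0$, so the normal cone of the ball does not reduce the dual residual. An ε-game-stationary point therefore gives an ε-KKT triple. The value and gradient of $\mathcal D$ cost one call to each oracle of Section 3.3. So randomized algorithms need $\Omega(L^{3/2}M^{1/2}\Delta\,\varepsilon^{-5/2})$ calls. ∎

## 5. Proof of Theorem 4

The proof combines a potential function with a dual error bound, following the approach of Zhang and Luo [17]. The new step derives the error bound from (PL) alone.

We may assume $\nu\le G$. Choose
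$$M>\max\{4G_f/\nu,\ 8(f(z_0)-\inf f)/b\}.$$
Put $h=M\|\cdot\|$, $F=f+h\circ A$, $L=L_f+ML_A$, $S=G_f+GM$ and $\kappa=16G/\nu^2$. Choose $\gamma>0$ with
$$\gamma L\le\tfrac1{32},\qquad 34\kappa L_AS\gamma\le1,\qquad \gamma(S^2/M+GS)\le b/4 .$$
Set $\rho=1/(\gamma G^2)$ and $\tau=\min\{\gamma/4,\ \rho\gamma^2/(30000\kappa^2)\}$.

For $\|q\|\le M$, define
$$\Lambda(x,q)=f(x)+\langle q,A(x)\rangle,\qquad d_z(q)=\Lambda(z,q)-\tfrac\gamma2\|g(z,q)\|^2 .$$
Let $\Phi(z)=\min_x\{F(x)+\frac1{2\gamma}\|x-z\|^2\}$, with minimizer $\hat z$. The potential is
$$\Psi_k=12\Phi(z_k)-d_{z_k}(q_k).$$
Since $F$ is $S$-Lipschitz and $d_z\le F(z)$,
$$\Psi_k\ge11F(z_k)-6\gamma S^2,\qquad \Psi_0\le11f(z_0)+12M\|A(z_0)\|+\gamma S^2 . \tag{11}$$

Assume inductively that $\Psi_k\le\Psi_0$. Write
$$z=z_k,\quad q=q_{k+1},\quad g=g(z,q),\quad x=z-\gamma g,\quad r=\|q-q_k\|/\rho .$$
By (11), $\|A(z)\|\le\frac34b+\gamma S^2/M$. Since $\|g\|\le S$, we get $\|A(x)\|\le b$. So (PL) applies at $x$.

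**The dual step.** The update of $q$ is a projected gradient ascent step of size $\rho$ on $d_z$, whose gradient is $(1/\rho)$-Lipschitz. Hence
$$d_z(q)\ge d_z(q_k)+\rho r^2/2 . \tag{12}$$
The vector $y=\nabla d_z(q_k)-(q-q_k)/\rho$ is normal to the ball at $q$, so $q\in\partial h(y)$. Also,
$$A(z)+J(z)(x-z)-y=\big(\rho^{-1}I-\gamma J(z)J(z)^\top\big)(q-q_k).$$
Therefore
$$\sigma:=\|A(x)-y\|\le r+\tfrac12L_A\gamma^2S\|g\| . \tag{13}$$

**The error bound.** We claim that some $\bar x$ satisfies
$$\|\bar x-x\|\le\kappa\sigma,\qquad F(\bar x)-\Lambda(\bar x,q)\le\kappa\sigma\|g\| . \tag{14}$$

*Case 1: $\|y\|\le4G\sigma/\nu$.* Then $\|A(x)\|\le5G\sigma/\nu$. Follow the gradient flow of $\frac12\|A\|^2$ from $x$. While $A\ne0$, (PL) gives
$$\tfrac d{dt}\|A\|\le-\nu\|\dot x\|\le-\nu^2\|A\| .$$
So the flow converges to a point $\bar x$ with $A(\bar x)=0$ and $\|\bar x-x\|\le\|A(x)\|/\nu$. At this point $F(\bar x)=\Lambda(\bar x,q)$, so (14) holds.

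*Case 2: $\|y\|>4G\sigma/\nu$.* Then $q=My/\|y\|$. By (PL),
$$\|J(x)^\top y\|\ge\nu\|y\|-2G\sigma\ge\nu\|y\|/2 .$$
Hence $2\|g\|\ge\|g(x,q)\|\ge\nu M/2-G_f\ge\nu M/4$. It follows that $F(x)-\Lambda(x,q)\le2M\sigma\le\kappa\sigma\|g\|$. So (14) holds with $\bar x=x$.

Now let $\Theta=\Lambda(\cdot,q)+\frac1{2\gamma}\|\cdot-z\|^2$. It is $\frac1{2\gamma}$-strongly convex and $\frac2\gamma$-smooth, and $\|\nabla\Theta(x)\|\le\gamma L\|g\|$. By (14),
$$\Theta(\hat z)\le\Phi(z)\le\Theta(\bar x)+\kappa\sigma\|g\| .$$
Strong convexity and Young's inequality give
$$\|\hat z-\bar x\|\le4\gamma\|\nabla\Theta(\bar x)\|+2\sqrt{\gamma\kappa\sigma\|g\|}\le\tfrac\gamma4\|g\|+16\kappa\sigma .$$
Combining this with (13), (14) and the choice of $\gamma$ yields
$$\|\hat z-x\|\le\tfrac\gamma2\|g\|+17\kappa r . \tag{15}$$

**Descent.** Use $\hat z$ as a candidate in the definition of $\Phi(z_{k+1})$, and write $z-\hat z=\gamma g+(x-\hat z)$. By (15) and $\tau\le\gamma/4$,
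$$\begin{aligned}
\Phi(z_{k+1})-\Phi(z)&\le-\tfrac\tau\gamma\langle z-\hat z,g\rangle+\tfrac{\tau^2}{2\gamma}\|g\|^2\\
&\le-\tfrac\tau4\|g\|^2+578\,\tau\kappa^2r^2/\gamma^2 .
\end{aligned}$$
Smoothness and $\|g(z_{k+1},q)\|\le(1+L\tau)\|g\|$ give $d_{z_{k+1}}(q)\ge d_z(q)-2\tau\|g\|^2$. With (12) and the choice of $\tau$, we obtain
$$\Psi_{k+1}\le\Psi_k-\tau\|g\|^2-\tfrac\rho4r^2 .$$
This closes the induction.

By (11), $\Psi_k$ is bounded below. So one of the first $K$ iterations has $\|g\|+r=O(K^{-1/2})$. Once $K$ exceeds a constant, this iteration has $\|g\|<\nu M/8$, which rules out Case 2. By Case 1 and (13),
$$\|A(z)\|\le5G\sigma/\nu+\gamma G\|g\|=O(K^{-1/2}).\qquad∎$$
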